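# A SHORT PROOF OF THE LIMIT THEOREM FOR LEAST SQUARES ESTIMATORS IN NEARLY UNSTABLE PROCESSES

Claude

*Autonomous unpublished manuscript*

Buchmann and Chan showed that least squares statistics in a nearly unstable autoregression converge to functionals of an Ornstein–Uhlenbeck process whenever the partial sums and the sums of squares of the noise have suitable limits. We give a short proof of their theorem under its original hypotheses. With the right choice of drift, the limiting formula already holds at each sample size, up to explicit deterministic factors that tend to one. The theorem then follows from the continuity of a single map into the plane. No approximation of the autoregression, and hence no remainder estimate, is needed.

**1. Introduction.** For each $n\in\mathbb N$, let the observations follow the first-order autoregression

$$
X^{(n)}_t=\beta_nX^{(n)}_{t-1}+\varepsilon_t,\qquad t=1,\dots,n, \tag{1.1}
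$$

started from a random variable $X_0^{(n)}$. The least squares estimator of $\beta_n$ and its self-normalized error are

$$
\hat b_n=\frac{\sum_{t=0}^{n-1}X^{(n)}_{t+1}X^{(n)}_t}{\sum_{t=0}^{n-1}(X^{(n)}_t)^2},\qquad
\hat\tau_n=\Big(\sum_{t=0}^{n-1}(X^{(n)}_t)^2\Big)^{1/2}(\hat b_n-\beta_n).
$$

With independent standard normal noise, $\hat\tau_n$ is asymptotically normal for a fixed coefficient in $(-1,1)$ (Mann and Wald [7]), but not for the coefficient one (White [10]). The model is called *nearly unstable* if $n(1-\beta_n)\to\gamma\in\mathbb R$. Chan and Wei [4] found the limit law in this regime for martingale differences, and Phillips [8] did so for mixing noise. Buchmann and Chan [2] replaced such dependence conditions by a domain of attraction condition, with an arbitrary norming sequence $(a_n)$ and a càdlàg limit $Z$. Their theorem covers long memory and is restated as Theorem 2.1 below. They treat higher order models in [3].

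The usual route to such results passes through a functional limit theorem for the step process $X^{(n)}_{[n\cdot]}/a_n$; see [8] and Stock [9]. In [2], summation by parts expresses this process as an Ornstein–Uhlenbeck transform of the partial sums plus a remainder of three terms. The remainder is shown to be uniformly small by comparing discrete and continuous kernels. Weak convergence is then carried through the transform in the Skorokhod space, and only afterwards to the statistics.

This paper avoids the functional limit theorem by interpolating the data differently. Instead of holding an observation constant until the next one arrives, we let it decay or grow exponentially, by a total factor $\beta_n$. The resulting path is *exactly* the Ornstein–Uhlenbeck process with drift parameter $-n\log\beta_n$ driven by the partial sums. Its squared integral is *exactly* a known multiple of the denominator of $\hat b_n$. The statistics are therefore given by a finite-sample version of the limit formula, and bounded convergence is all the analysis required.

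Several ingredients are old. It is classical that sampling an Ornstein–Uhlenbeck process gives an autoregression, and an exponential parametrization of $\beta_n$ is used in [8]. Squaring (1.1) to handle the numerator of $\hat b_n-\beta_n$ is standard; see equation (3.27) of [2]. The closest argument known to us, described here from memory, is that of Ispány, Pap and van Zuijlen [6] for integer-valued autoregressions. They also use the drift $-n\log\beta_n$, and they represent the step process exactly by evaluating the transform at grid points. This gives a sequence of discretized maps on path space. Its convergence must be proved before an extended continuous mapping theorem for continuous limits is applied (cf. Ispány and Pap [5], Lemma 3.1). Our contribution is to use the transform between the grid points as well. This removes the discretization, leaves one fixed map, and needs no extra argument when $Z$ has jumps.

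Section 2 states the theorem and the finite-sample identity. Section 3 proves both, and Section 4 concludes.

**2. Main results.**

2.1. *Limit distributions of the least squares statistics.* Let $D$ denote the space of real càdlàg functions on $[0,1]$, with the Skorokhod topology and its Borel $\sigma$-algebra. The hypotheses are those of [2].

DEFINITION 2.1. Let $a=(a_n)$ be a sequence of positive numbers, $\sigma^2\ge0$, $\varepsilon=(\varepsilon_k)_{k\ge1}$ a sequence of random variables and $Z$ a random element of $D$. Consider the following conditions, with limits taken as $n\to\infty$:

- (D1) $a_n^{-1}\sum_{k=1}^{[n\cdot]}\varepsilon_k\xrightarrow{d}Z$ in $D$;
- (D2) $P(Z_s=0\text{ for all }s\in[0,1))=0$;
- (D3) $\sum_{k=1}^n\varepsilon_k^2=o_P(a_n^2)$;
- (D3)′ $n^{-1}\sum_{k=1}^n\varepsilon_k^2=\sigma^2+o_P(1)$.

The notation $(\varepsilon,Z)\in\mathrm{DA}(a)$ means that (D1), (D2) and (D3) hold. The notation $(\varepsilon,Z)\in\mathrm{DA}'(a,\sigma^2)$ means that (D1), (D2) and (D3)′ hold.

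For $z\in D$ and $c\in\mathbb R$, the Ornstein–Uhlenbeck transform $z_c\in D$ is given by

$$
z_{c,s}=z_s-c\int_0^se^{-c(s-u)}z_u\,du,\qquad s\in[0,1]. \tag{2.1}
$$

We also put

$$
\Theta(z)=\begin{pmatrix}\big(\int_0^1z_s^2\,ds\big)^{-1/2}\\[2pt] \big(\int_0^1z_s^2\,ds\big)^{-1}\end{pmatrix}.
$$

Where a denominator vanishes, $\Theta$, $\hat b_n$ and $\hat\tau_n$ may be given any fixed values. The proof shows that the choice does not matter.

THEOREM 2.1 (Buchmann and Chan [2]). *In model (1.1), suppose that $n(1-\beta_n)\to\gamma\in\mathbb R$ and $X_0^{(n)}=o_P(a_n)$.*

(i) *If $n^{-1/2}a_n\to\infty$ and $(\varepsilon,Z)\in\mathrm{DA}(a)$, then*

$$
\begin{pmatrix}a_n^{-1}n^{1/2}\hat\tau_n\\ n(\hat b_n-\beta_n)\end{pmatrix}\xrightarrow{d}\Big(\frac{Z_{\gamma,1}^2}{2}+\gamma\int_0^1Z_{\gamma,s}^2\,ds\Big)\Theta(Z_\gamma).
$$

(ii) *If $n^{-1/2}a_n\to1$ and $(\varepsilon,Z)\in\mathrm{DA}'(a,\sigma^2)$, then*

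$$
\begin{pmatrix}\hat\tau_n\\ n(\hat b_n-\beta_n)\end{pmatrix}\xrightarrow{d}\Big(\frac{Z_{\gamma,1}^2-\sigma^2}{2}+\gamma\int_0^1Z_{\gamma,s}^2\,ds\Big)\Theta(Z_\gamma).
$$

(iii) *If $n^{-1/2}a_n\to0$ and $(\varepsilon,Z)\in\mathrm{DA}'(a,\sigma^2)$, then*

$$
\begin{pmatrix}a_nn^{-1/2}\hat\tau_n\\ a_n^2(\hat b_n-\beta_n)\end{pmatrix}\xrightarrow{d}-\frac{\sigma^2}{2}\,\Theta(Z_\gamma).
$$

All three statements come from one identity, which holds path by path and needs no assumption on the noise (cf. Section 3.2 for its proof). For $\beta_n>0$, set

$$
\gamma_n=-n\log\beta_n,\qquad \kappa_n=\int_0^1\beta_n^{2u}\,du,
$$

$$
Z^{(n)}_s=\frac1{a_n}\Big(X_0^{(n)}+\sum_{k=1}^{[ns]}\varepsilon_k\Big),\qquad
q_n=\frac1{a_n^2}\Big((X_0^{(n)})^2+\sum_{k=1}^{n}\varepsilon_k^2\Big).
$$

Let $Y^{(n)}=Z^{(n)}_{\gamma_n}$ be the transform (2.1) of $Z^{(n)}$ with $c=\gamma_n$.

PROPOSITION 2.1. *Let $\beta_n>0$. On the event $\int_0^1(Y^{(n)}_s)^2\,ds>0$, the denominator of $\hat b_n$ is positive and*

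$$
\begin{pmatrix}a_n^{-1}n^{1/2}\hat\tau_n\\ n(\hat b_n-\beta_n)\end{pmatrix}
=\frac{\operatorname{diag}(\kappa_n^{1/2},\kappa_n)}{\beta_n}
\Big(\frac{(Y^{(n)}_1)^2-q_n}{2}+\gamma_n\int_0^1(Y^{(n)}_s)^2\,ds\Big)\Theta(Y^{(n)}). \tag{2.2}
$$

REMARK 2.1. The three regimes differ only in the size of $q_n$. It tends to zero in (i), tends to $\sigma^2$ in (ii), and equals $(n/a_n^2)(\sigma^2+o_P(1))$ in (iii).

2.2. *Application to fractional noise.* Let $B^H$ be a fractional Brownian motion with Hurst index $H\in(0,1)$, and let $L>0$. Suppose that $(\varepsilon,LB^H)\in\mathrm{DA}'((n^H),\sigma^2)$, that $n(1-\beta_n)\to\gamma$ and that $X_0^{(n)}=o_P(n^H)$. For $H>1/2$, condition (D3)′ implies (D3). Moreover, $L^2\Theta(Lz)=\operatorname{diag}(L,1)\Theta(z)$. Theorem 2.1 therefore gives the limit laws of Corollary 2.1 in [2]:

$$
\begin{pmatrix}n^{-|H-1/2|}\hat\tau_n\\ n^{\min(1,2H)}(\hat b_n-\beta_n)\end{pmatrix}\xrightarrow{d}G_H\operatorname{diag}(L,1)\,\Theta(B^H_\gamma),
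$$

where

$$
G_H=1_{\{H\ge1/2\}}\Big(\frac{(B^H_{\gamma,1})^2}{2}+\gamma\int_0^1(B^H_{\gamma,s})^2\,ds\Big)-1_{\{H\le1/2\}}\frac{\sigma^2}{2L^2}.
$$

**3. Proofs.** We use the continuous mapping theorem, Slutsky's lemma and one elementary property of $D$ (Billingsley [1], Sections 2, 3 and 12). The property is that if $z^m\to z$ in $D$, then the $z^m$ are uniformly bounded, and $z^m_s\to z_s$ at $s=1$ and at every continuity point of $z$, hence almost everywhere.

3.1. *Proof of Theorem* 2.1. We may assume that $\beta_n>0$. Note that $\beta_n\to1$, $\kappa_n\to1$ and $\gamma_n\to\gamma$.

The map

$$
(c,z)\mapsto\Big(z_{c,1},\ \int_0^1z_{c,s}^2\,ds\Big)
$$

is continuous from $\mathbb R\times D$ to $\mathbb R^2$. Indeed, let $(c_m,z^m)\to(c,z)$. By bounded convergence, the integral in (2.1) converges for every $s$. Thus the uniformly bounded functions $z^m_{c_m}$ converge to $z_c$ at $s=1$ and almost everywhere. Bounded convergence now applies to their squares.

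The process $Z^{(n)}$ differs from the one in (D1) by $X_0^{(n)}/a_n=o_P(1)$, so $(\gamma_n,Z^{(n)})\xrightarrow{d}(\gamma,Z)$. By the continuous mapping theorem,

$$
\Big(Y^{(n)}_1,\ \int_0^1(Y^{(n)}_s)^2\,ds\Big)\xrightarrow{d}\Big(Z_{\gamma,1},\ \int_0^1Z_{\gamma,s}^2\,ds\Big). \tag{3.1}
$$

The last integral is positive almost surely. To see this, note that $I_s=\int_0^se^{-\gamma(s-u)}Z_u\,du$ is absolutely continuous, with derivative $Z-\gamma I=Z_\gamma$ almost everywhere. If $Z_\gamma=0$ almost everywhere, then $I\equiv0$, so $Z=Z_\gamma=0$ almost everywhere. By right continuity $Z$ then vanishes on $[0,1)$, which has probability zero by (D2).

Consequently (2.2) holds with probability tending to one, and it remains to insert (3.1) and apply Slutsky's lemma. In case (i), $q_n=o_P(1)$. In case (ii), $q_n=\sigma^2+o_P(1)$ and $a_n^{-1}n^{1/2}\to1$. In case (iii), first multiply (2.2) by $a_n^2/n$, which tends to zero, and use $(a_n^2/n)q_n=\sigma^2+o_P(1)$. This gives the three stated limits. □

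3.2. *Proof of Proposition* 2.1. Fix $n$, drop the superscripts from $X^{(n)}$ and $Y^{(n)}$, and write $\varepsilon_0=X_0$. Then

$$
Z^{(n)}=\frac1{a_n}\sum_{k=0}^n\varepsilon_k1_{[k/n,1]},\qquad X_t=\sum_{k=0}^t\beta_n^{t-k}\varepsilon_k .
$$

The transform (2.1) is linear and sends $1_{[r,1]}$ to the function $s\mapsto e^{-c(s-r)}1_{[r,1]}(s)$. Since $e^{-\gamma_n}=\beta_n^n$, it follows that

$$
Y_s=\frac1{a_n}\sum_{k=0}^{[ns]}\beta_n^{ns-k}\varepsilon_k=\beta_n^{ns-[ns]}\,\frac{X_{[ns]}}{a_n}.
$$

In particular,

$$
Y_1=\frac{X_n}{a_n},\qquad \int_0^1Y_s^2\,ds=\frac{\kappa_n}{na_n^2}\sum_{t=0}^{n-1}X_t^2. \tag{3.2}
$$

Next, square (1.1) and sum over $t$ to get

$$
2\beta_n\sum_{t=0}^{n-1}X_t\varepsilon_{t+1}=X_n^2-\sum_{k=0}^n\varepsilon_k^2+(1-\beta_n^2)\sum_{t=0}^{n-1}X_t^2 .
$$

By (3.2) and the equality $n(1-\beta_n^2)=2\gamma_n\kappa_n$, this reads

$$
\frac{\beta_n}{a_n^2}\sum_{t=0}^{n-1}X_t\varepsilon_{t+1}=\frac{Y_1^2-q_n}{2}+\gamma_n\int_0^1Y_s^2\,ds. \tag{3.3}
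$$

Finally, $\hat b_n-\beta_n=\sum_{t=0}^{n-1}X_t\varepsilon_{t+1}\big/\sum_{t=0}^{n-1}X_t^2$. Dividing (3.3) by the square root of the integral in (3.2), and by the integral itself, gives the two rows of (2.2). □

**4. Conclusion.** The limit in the theorem of Buchmann and Chan has the form of an identity that the least squares statistics satisfy at every sample size. Once the data are interpolated exponentially, the passage to the limit involves only the drift $\gamma_n$, the partial sum process and the sum of squared innovations. The dependence of the noise enters only through the last two, so short memory, long memory and discontinuous limits are all covered by the same argument.
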